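\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Planar two-loop integrals and hyperlogarithms]{Planar two-loop Feynman integrals\\ are hyperlogarithms on affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
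We prove that every coefficient in the dimensional regularization of a planar two-loop Feynman integral is a polynomial in values of hyperlogarithms on affine algebraic curves, with coefficients algebraic over the kinematic invariants. The number of legs, the masses, the momenta and the numerators are arbitrary, and the integral may diverge or lie above thresholds. Only hyperelliptic differentials are needed. If the external momenta span a space of dimension $d$, their genus is at most $d+3$, whatever the number of legs and the order of the expansion. The theorem is deduced from a result on integrals of complex powers of one quadric and any number of linear forms, all depending algebraically on one further integration variable. This result follows in turn from a criterion, in terms of Gauss--Manin connections, for such an integration to be carried out with hyperlogarithms on a curve.
\end{abstract}

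\maketitle
{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

\subsection{The context}

Let $F$ be a polynomial which vanishes on the boundary of a bounded region $\Delta\subset\R^n$. One may ask which numbers, or which functions of the coefficients of $F$, occur in the Laurent expansions in $\lambda$ of the integrals $\int_\Delta hF^\lambda$. Dimensionally regularized Feynman integrals are of this kind, and for algebraic data their coefficients are periods (\cite{BB,BW}). More precise answers are known in two situations:

$\bullet$ if the integrand is linearly reducible, the variables can be integrated one at a time using hyperlogarithms of genus zero (\cite{Br,Pa});

$\bullet$ for the two-loop sunrise graph, and for a number of other individual families, the answer is expressed by elliptic polylogarithms (\cite{BV,ABW,BDDT,HM,BMW,KWZ}).

Enriquez and Zerbini \cite{EZ} attach to any smooth affine curve $C$ an algebra $A_C$ of hyperlogarithms. It is spanned by the iterated integrals of regular differentials, and they show that it consists of the functions of moderate growth with unipotent monodromy. They propose hyperelliptic Feynman integrals as an application. This raises the question of which Feynman integrals can be computed with these functions.

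The first general class to consider is that of planar two-loop graphs with arbitrary masses. Genus zero does not suffice for them, as the sunrise shows. Non-planar two-loop graphs already involve K3 surfaces (\cite{BMHW,DHPV}). In the planar case the underlying geometry is understood. Following Bloch's study of the double box \cite{Bl}, Doran, Harder, Pichon-Pharabod and Vanhove \cite{DHPV} proved that the cohomology of the graph hypersurface is an iterated extension of Tate structures and of pieces coming from hyperelliptic curves. The two-loop geometries in four dimensions are classified through maximal cuts in \cite{Spec}; examples of genus greater than one are studied in \cite{MMPPW,DPS}.

These works identify the curves. They do not show that the integrals are iterated integrals on curves: the graded pieces do not determine the extensions, and each further order in the regulator brings further logarithms into the integrand. To our knowledge, such a representation has been obtained only for particular families. We prove here that it exists for all planar two-loop integrals, to all orders.

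\subsection{The main results}

\subsubsection{Conventions}
We fix an algebraically closed subfield $K\subset\C$ and set $\kk:=K(t)$. If $\mathcal R,\mathcal R'$ are subspaces of $\C$, then $\mathcal R\cdot\mathcal R'$ is the span of their products. A differential module is \emph{unipotent} if it is an iterated extension of trivial modules of rank one. For $\delta\in\kk^\times$, we write $E_\delta$ for the rank one differential module over $\kk$ with a generator $e$ such that $\partial_te=(\delta'/2\delta)e$. In an iterated integral $\int\omega_1\cdots\omega_m$, the form $\omega_1$ is integrated first, as in \cite{EZ}.

\subsubsection{Values of hyperlogarithms}
Let $\overline C$ be a smooth connected projective curve over $K$, let $C\subset\overline C$ be affine and open, and let $\omega_1,\dots,\omega_m$ be regular differentials on $C$ defined over $K$. Consider a path from $x_0\in C(K)$ to $x_1\in\overline C(K)$ which stays in $C$, except possibly at its end. Choose a local parameter $z\in K(\overline C)$ at $x_1$ and a branch of $\log z$. Near the end of the path, $x\mapsto\int_{x_0}^x\omega_1\cdots\omega_m$ is a polynomial in $\log z$ with meromorphic coefficients (\cite{EZ}, \S7). Its \emph{value} at $x_1$ is the coefficient of $z^0(\log z)^0$. If $x_1\in C$, this is the usual value.

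\begin{defn}
(a) $\cV(\overline C)$ is the $K$-span of all these values, for all $C\subset\overline C$.

(b) Let $\cD\subset K[t]\smallsetminus\{0\}$ be a finite set containing $1$, and let $\overline C_\cD$ be the curve with function field $\kk(\sqrt\delta:\delta\in\cD)$. Then $\cV_\cD\subset\cV(\overline C_\cD)$ is the $K$-span of the values for which each $\omega_i$ has the form
\[
r(t)\sqrt{\delta_1\delta_2}\,dt,\qquad r\in\kk,\quad\delta_1,\delta_2\in\cD.
\]

(c) $\cV_g$ is the $K$-algebra generated by the spaces $\cV_\cD$ for which all the curves $y^2=\delta_1\delta_2$, with $\delta_1,\delta_2\in\cD$, have genus at most $g$. The genus is counted as $0$ when $\delta_1\delta_2$ is a square.
\end{defn}

The bound in (c) concerns each differential separately; the curve $\overline C_\cD$ may have larger genus. The algebra $\cV_0$ contains every logarithm of an element of $K^\times$. It also contains $\zeta(j)$ for $j\geq2$, as one sees by cutting at $1/2$ the usual iterated integral for $\zeta(j)$.

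\begin{defn}
Let $\mathcal R\subset\C$ be a $\Q$-subspace. A meromorphic function on $\C^r$ is \emph{of class $\mathcal R$} at $\lambda^0\in\Z^r$ if near $\lambda^0$ it can be written $H/b$. Here $b$ is a nonzero product of affine forms with rational coefficients, and $H$ is holomorphic with all its Taylor coefficients at $\lambda^0$ in $\mathcal R$.
\end{defn}

For $r=1$, this says that the Laurent coefficients belong to $\mathcal R$.

\subsubsection{Planar two-loop integrals}
Let $p_1,\dots,p_a$ and $q_1,\dots,q_c$, with $a,c\geq1$, be points of a real quadratic space of dimension $d$ and of any signature. Let $m_0^2,m_i^2,m_j'^2$ be complex numbers with imaginary part $\leq0$; real squared masses are included. The planar two-loop family is
\begin{equation}\label{eq:mom}
I(\nu,D)=\int\frac{d^Dk_1\,d^Dk_2}{\pi^D}\,
\frac{((k_1-k_2)^2+m_0^2)^{-\nu_0}}
{\prod_{i=1}^a((k_1-p_i)^2+m_i^2)^{\nu_i}\ \prod_{j=1}^c((k_2-q_j)^2+m_j'^2)^{\nu'_j}},
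\end{equation}
where $\nu=(\nu_0,\nu_i,\nu'_j)$. Planarity is reflected in the fact that a single propagator couples the two loops. Numerators are obtained by enlarging the two lists of points and taking some exponents $\leq0$. As usual, \eqref{eq:mom} stands for its parametric representation, with the Feynman $i0$ prescription. This is a meromorphic function of $(\nu,D)$, whose definition is recalled in \S\ref{sect:def}. We leave aside the scaleless case in which the second Symanzik polynomial is identically zero. We write $\gamma_E$ for Euler's constant.

\begin{thmA}[see \S\ref{sect:pfA}]
Assume that $K$ contains the squared masses and the squared distances between the points $p_i,q_j$. Set $g:=\min(a,c,d+2)+1$. There is an explicit finite set $\cD$ of polynomials of degree at most $g+1$, depending only on the points and the masses, with the following properties. Let $\nu^0\in\Z^{a+c+1}$ and $D_0\in2\Z$.

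(a) The function $e^{\gamma_E(D_0-D)}I(\nu,D)$ is of class $\cV_\cD\cdot\cV_1$ at $(\nu^0,D_0)$.

(b) Let $\nu^1\in\Q^{a+c+1}$ be such that the line $(\nu^0+\varepsilon\nu^1,D_0-2\varepsilon)$ is not contained in the polar locus of $I$. Then
\[
e^{2\gamma_E\varepsilon}\,I(\nu^0+\varepsilon\nu^1,D_0-2\varepsilon)=\sum_{k}c_k\varepsilon^k,
\qquad c_k\in\cV_\cD\cdot\cV_1\subset\cV_g\quad\text{for all }k.
\]
\end{thmA}

The case $\nu^1=0$ is dimensional regularization. The condition on the line says only that the chosen regulator does regulate the integral, and it holds for general $\nu^1$. For four-dimensional external momenta, all planar two-loop integrals are thus expressed by iterated integrals of hyperelliptic differentials of genus at most $7$.

Near a generic kinematic point, the resulting formula is an identity between functions of the kinematics (Prop.~\ref{prop:family}). Odd $D_0$ is treated in \S\ref{sect:odd}.

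\subsubsection{Integrals with one quadric}

\begin{defn}
Let $F_1,\dots,F_r$ be nonzero polynomials on $\R^n$ with coefficients in $K$. A bounded open set $\Delta\subset\R^n$ is \emph{admissible} for them if $F_1\cdots F_r$ vanishes on $\partial\Delta$ and nowhere on $\Delta$, and if we are given continuous branches of the $\log F_j$ on $\Delta$ with bounded imaginary parts. We then write $F^\lambda:=\exp(\sum_j\lambda_j\log F_j)$.
\end{defn}

For a polynomial $h$, the integral $\int_\Delta hF^\lambda$ has a meromorphic continuation to $\C^r$ (Lem.~\ref{lem:cont}).

Let $G$ be a quadratic form on a $\kk$-vector space and let $W$ be a subspace. If $G|_W$ has even positive rank, let $\delta(G,W)\in K[t]$ represent, modulo squares, the discriminant of its nondegenerate quotient. Otherwise set $\delta(G,W):=1$. Multiplying $G$ by an element of $\kk^\times$ does not change this class.

Suppose that $F_1,\dots,F_r\in K[t,x_1,\dots,x_n]$ have degree $\leq1$ in $x$, except for $F_r$, which has degree $\leq2$ in $x$. Their degrees in $t$ are arbitrary. Homogenize them in $x$ with a variable $x_0$. This gives linear forms $\ell_1,\dots,\ell_{r-1}$ and a quadratic form $G$ on $\kk^{n+1}$; set $\ell_0:=x_0$. A \emph{flat} is the common kernel of a subset, possibly empty, of the $\ell_j$. Set
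\begin{equation}\label{eq:D}
\cD:=\{1\}\cup\{\delta(G,W)\mid W\text{ a flat}\}.
\end{equation}

\begin{thmB}[see \S\ref{sect:pfB}]
In this situation, let $\Delta\subset\R^{1+n}$ be admissible and let $h\in K[t,x]$. Then $\int_\Delta hF^\lambda\,dt\,dx$ is of class $\cV_\cD\cdot\cV_1$ at every point of $\Z^r$.
\end{thmB}

No genericity is assumed: the quadric may be singular, or tangent to any of the flats.

\subsubsection{Integration along a curve}
For a single polynomial $F\in K[x]$ and an admissible set $\Delta$, let $\cZ(F,\Delta)$ be the $K$-span of the Laurent coefficients at $\lambda=0$ of the integrals $\int_\Delta hF^\lambda$, for $h\in K[x,1/F]$.

Now let $F\in K[t,x_1,\dots,x_n]$, and let $\Delta\subset\R^{1+n}$ be admissible. If $t_0\in\Q$ and $F_{t_0}:=F(t_0,\cdot)\neq0$, the slice $\Delta_{t_0}$ is admissible for $F_{t_0}$. Let $\cZ_{\rm fib}$ be the sum of the spaces $\cZ(F_{t_0},\Delta_{t_0})$. Set
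\[
H_F:=\mathrm H^n_{\rm dR}\big(\operatorname{Spec}\kk[x,1/F]\,/\,\kk\big),
\]
equipped with its Gauss--Manin connection.

\begin{thmC}[see \S\ref{sect:pfC}]
(a) Let $\overline C$ be a finite cover of the $t$-line over $K$ such that $H_F\otimes_\kk K(\overline C)$ is unipotent. Then $\cZ(F,\Delta)\subset\cV(\overline C)\cdot\cZ_{\rm fib}$.

(b) If $H_F$ is an iterated extension of modules $E_\delta$ with $\delta\in\cD$, then $\cZ(F,\Delta)\subset\cV_\cD\cdot\cZ_{\rm fib}$.
\end{thmC}

The hypothesis involves only the untwisted cohomology of one fibre, but the conclusion holds to all orders in $\lambda$. It plays for curves of any genus the role which linear reducibility plays in genus zero.

\subsection{Organization of the paper}
The three theorems are proved in Part~1, in the order C, B, A. In \S\ref{sect:powers} we collect what is needed on complex powers of polynomials. In \S\ref{sect:fibres} we derive differential equations for the integrals over the slices. In \S\ref{sect:quadrics} we determine $H_F$ for a quadric and linear forms. In \S\ref{sect:feynman} we bring \eqref{eq:mom} to the form of Theorem~B. Part~2 treats the dependence on the kinematics, odd dimensions and the sunrise graph, and compares the method with earlier work.

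\part{Proofs of the main theorems}

\section{Complex powers of polynomials}\label{sect:powers}

In \S\ref{sect:cont} we recall how a functional equation continues the integrals $\int_\Delta hF^\lambda$. In \S\ref{sect:red} we reduce the study of their coefficients to the case of one polynomial.

\subsection{Meromorphic continuation}\label{sect:cont}
Set $\one:=(1,\dots,1)$. The following theorem is due to Bernstein \cite{Be} and Kashiwara \cite{Ka} for $r=1$, and to Sabbah \cite{Sa} and Gyoja \cite{Gy} in general; see also the introduction of \cite{BVWZ}.

\begin{thm}\label{thm:BS}
Let $F_1,\dots,F_r\in K_0[x]$ be nonzero, where $K_0$ is a field of characteristic $0$. There exist a differential operator $\Theta(\lambda)$ in $x$, with coefficients in $K_0[x,\lambda]$, and a nonzero polynomial $b(\lambda)$ such that
\[
\Theta(\lambda)F^{\lambda+\one}=b(\lambda)F^\lambda .
\]
One can take for $b$ a product of factors $a_0+\sum_ja_j\lambda_j$, with $a_0\in\Q_{>0}$ and $a_j\in\Q_{\geq0}$.
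\end{thm}

The references treat $K_0=\C$. For the general case, embed the field generated by the coefficients in $\C$, and note that once $b$ is fixed, the equation for $\Theta$ is a linear system over that field.

\begin{lem}\label{lem:cont}
Let $\Delta$ be admissible and let $\chi\in C^\infty(\R^n)$. Set $Z_\chi(\lambda):=\int_\Delta\chi F^\lambda$ when all $\Re\lambda_j>0$.

(a) If all $\Re\lambda_j>N$, the function $\chi F^\lambda$, extended by zero outside $\Delta$, is of class $C^N$.

(b) $Z_\chi$ continues meromorphically to $\C^r$. For $m\geq0$ one has
\begin{equation}\label{eq:shift}
b(\lambda)b(\lambda+\one)\cdots b(\lambda+(m-1)\one)\,Z_\chi(\lambda)=Z_{\chi_m}(\lambda+m\one),
\end{equation}
where $\chi_m$ is a polynomial in $\lambda$, and $\chi_m\in K[x,\lambda]$ if $\chi\in K[x]$. The poles of $Z_\chi$ lie on hyperplanes $a_0+\sum_j a_j\lambda_j=0$ with $a_0>0$.

(c) If $Z_\chi$ is holomorphic at $\lambda$ and the integral converges absolutely at $\lambda$, then the two agree.

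These statements remain true if $F_1\cdots F_r$ is only assumed to vanish on $\partial\Delta\cap\operatorname{supp}\chi$.
\end{lem}

\begin{proof}
(a) The arguments of the $F_j$ are bounded on $\Delta$. Hence a derivative of order $i\leq N$ is $O(\prod_j|F_j|^{\Re\lambda_j-i})$ on $\Delta$. At a point $y\in\partial\Delta\cap\operatorname{supp}\chi$, some $F_j$ vanishes. So this derivative is $o(|x-y|)$ if $i<N$, and $o(1)$ if $i=N$. The claim follows by induction on $i$.

(b) If the $\Re\lambda_j$ are large, (a) allows us to integrate by parts without boundary terms. This gives $b(\lambda)Z_\chi(\lambda)=Z_{\Theta(\lambda)^*\chi}(\lambda+\one)$, where $\Theta^*$ is the formal adjoint. Iterating gives \eqref{eq:shift}, whose right side is holomorphic when all $\Re\lambda_j>-m$.

(c) The $F_j$ are bounded on $\Delta$. By dominated convergence, the integral at $\lambda+\tau\one$ is holomorphic for $\Re\tau>0$, and is continuous as $\tau\to0^+$. It equals $Z_\chi(\lambda+\tau\one)$ for large $\Re\tau$, hence also in the limit.
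\end{proof}

\subsection{Reduction to one polynomial}\label{sect:red}

\begin{lem}\label{lem:restrict}
Let $f$ be of class $\mathcal R$ at $\lambda^0$. Let $\iota:\C^{r'}\to\C^r$ be an affine map defined over $\Q$, which sends an integer point $\mu^0$ to $\lambda^0$ and whose image is not contained in the polar locus of $f$. Then $f\circ\iota$ is of class $\mathcal R$ at $\mu^0$.
\end{lem}

\begin{proof}
Write $f=H/b$ on a ball centred at $\lambda^0$. Suppose that a factor $\ell$ of $b$ vanishes on the image of $\iota$. Then $f$ is holomorphic at some point of $\{\ell=0\}$ in the ball. So $H$ vanishes on an open part of that hyperplane, and $\ell$ divides $H$. Taking $\ell$ as one of a system of rational affine coordinates, we see that the Taylor coefficients of $H/\ell$ are rational combinations of those of $H$. After cancelling all such factors we have $b\circ\iota\neq0$, and we may substitute $\iota$.
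\end{proof}

\begin{lem}\label{lem:one}
(a) For one polynomial $F$, the space $\cZ(F,\Delta)$ is spanned by the convergent integrals $\int_\Delta h(\log F)^j$, with $h\in F\cdot K[x]$ and $j\geq0$.

(b) For $F_1,\dots,F_r$ and $h\in K[x]$, the function $Z_h$ is of class $\sum_\kappa\cZ(F^\kappa,\Delta)$ at every point of $\Z^r$. Here $\kappa$ runs over $\Z_{>0}^r$, and $\log F^\kappa:=\sum_j\kappa_j\log F_j$.
\end{lem}

\begin{proof}
Apply \eqref{eq:shift} near $\lambda^0\in\Z^r$, with $m$ so large that all the entries of $\lambda^0+m\one$ are positive. The right side is holomorphic at $\lambda^0$. Its Taylor coefficients are rational combinations of integrals
\[
\int_\Delta h_1\prod_j(\log F_j)^{k_j},\qquad h_1\in F_1\cdots F_r\cdot K[x].
\]
For $r=1$ this proves (a), since a power of $1/F$ in the numerator only shifts $\lambda$ by an integer. For (b), note that the powers $(\sum_j\kappa_jy_j)^k$, with $\kappa\in\Z_{>0}^r$, span over $\Q$ the forms of degree $k$ in $y_1,\dots,y_r$. The integrals above are therefore rational combinations of the numbers $\int_\Delta h_1(\log F^\kappa)^k\in\cZ(F^\kappa,\Delta)$.
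\end{proof}

\section{Integration along the fibres of $t$}\label{sect:fibres}

We fix $F\in K[t,x_1,\dots,x_n]$ and an admissible set $\Delta\subset\R^{1+n}$. In \S\ref{sect:module} we attach a differential module to $F$. In \S\ref{sect:period} we show that it governs the integrals over the slices $\Delta_t$. Theorem~C is proved in \S\ref{sect:pfC}.

\subsection{The differential module $M$}\label{sect:module}
Set $R:=\kk[x,1/F]$. The operators
\[
\nabla_i:=\partial_{x_i}+\lambda\frac{\partial_{x_i}F}{F},\qquad
\nabla_t:=\partial_t+\lambda\frac{\partial_tF}{F}
\]
on $R[\lambda]$ commute with each other. Hence $M:=R[\lambda]/\sum_i\nabla_iR[\lambda]$ is a $\kk[\lambda]$-module with connection $\nabla_t$.

\begin{lem}\label{lem:M}
For $N\geq1$, the differential module $M/\lambda^NM$ is an iterated extension of quotients of $H_F$. In particular it is finite dimensional over $\kk$.
\end{lem}

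\begin{proof}
One has $M/\lambda M=R/\sum_i\partial_{x_i}R$, with the connection induced by $\partial_t$. This is $H_F$, through $h\mapsto h\,dx_1\wedge\cdots\wedge dx_n$. Multiplication by $\lambda^i$ commutes with $\nabla_t$ and maps $M/\lambda M$ onto $\lambda^iM/\lambda^{i+1}M$.
\end{proof}

\subsection{The period map}\label{sect:period}
Let $\mathcal S$ be the space of $C^\infty$ functions defined on the complement in $\R$ of a finite subset of $K\cap\R$. Two functions are identified if they agree outside such a subset. This is a $\kk$-vector space with the derivation $\partial_t$.

\begin{prop}\label{prop:Phi}
There exist $\beta\geq0$ and a $\kk[\lambda]$-linear map $\Phi:M\to\lambda^{-\beta}\mathcal S[[\lambda]]$ with the following properties.

(a) Let $h\in R[\lambda]$. For real $t$ outside a finite subset of $K$, the series $\Phi(h)(t)$ is the Laurent expansion at $\lambda=0$ of $Z_h(t,\lambda):=\int_{\Delta_t}hF^\lambda dx$.

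(b) $\Phi\circ\nabla_t=\partial_t\circ\Phi$.
\end{prop}

\begin{proof}
We exclude the real zeros of the polynomials in $t$ that occur as denominators. By Lem.~\ref{lem:cont}(a), applied on $\R^{1+n}$, the extension of $hF^\lambda$ by zero is $C^1$ in $(t,x)$ when $\Re\lambda$ is large. Its support is bounded. For such $\lambda$ we therefore have
\begin{equation}\label{eq:stokes}
Z_{\nabla_ih}=0,\qquad\partial_tZ_h=Z_{\nabla_th}.
\end{equation}

Apply Thm.~\ref{thm:BS} to $F$ over the field $\kk$, and set $\beta:=\deg b$. Write $h=F^{-m}h_0$ with $h_0\in\kk[x,\lambda]$. Integration by parts in $x$ gives, for every $N\geq1$,
\begin{equation}\label{eq:fibshift}
\prod_{i=-m}^{N}b(\lambda+i)\cdot Z_h(t,\lambda)=\int_{\Delta_t}h_N\,F^{\lambda+N+1}dx,\qquad h_N\in\kk[x,\lambda].
\end{equation}
The denominators of the $h_N$ vanish only where those of $h_0$ or of $\Theta$ vanish.

On the half-plane $\Re\lambda>-1$, the right side of \eqref{eq:fibshift} is holomorphic in $\lambda$. By Lem.~\ref{lem:cont}(a), it has $N$ derivatives in $t$, which are jointly continuous and holomorphic in $\lambda$. The product on the left vanishes at $\lambda=0$ to order at most $\beta$, because each root of $b$ contributes to at most one factor.

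It follows that $Z_h(t,\cdot)$ has a pole of order at most $\beta$ at $0$, \emph{independently of $h$}. As $N$ is arbitrary, its Laurent coefficients are $C^\infty$ in $t$. The identities \eqref{eq:stokes} persist under continuation in $\lambda$. The first shows that $\Phi$ is defined on $M$, and the second is (b).
\end{proof}

Let $\Phi_j$ be the coefficient of $\lambda^j$ in $\Phi$. By the bound on the poles, $\Phi_j$ vanishes on $\lambda^{j+\beta+1}M$. So it defines a $\kk$-linear map
\[
\Phi_j:M_j:=M/\lambda^{j+\beta+1}M\longrightarrow\mathcal S
\]
which commutes with the derivations.

\subsection{Proof of Theorem C}\label{sect:pfC}
By Lem.~\ref{lem:one}(a), it suffices to treat $\frac1{j!}\int_\Delta h(\log F)^j$ with $h\in F\cdot K[t,x]$. The integrand is bounded. By Fubini's theorem, this number is $\int_\R\varphi\,dt$, where $\varphi:=\Phi_j(h)$ is bounded and has bounded support.

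Set $\kk':=K(\overline C)$ in case (a), and $\overline C:=\overline C_\cD$, $\kk':=K(\overline C_\cD)$ in case (b). By Lem.~\ref{lem:M}, the module $M_j\otimes_\kk\kk'$ is unipotent. Choose a basis $(e_i)$ of it such that
\begin{equation}\label{eq:tri}
\nabla_te_i=\sum_{l<i}a_{il}e_l,\qquad h=\sum_ir_ie_i,\qquad a_{il},r_i\in\kk'.
\end{equation}
In case (b), $M_j$ has a filtration with successive quotients $E_{\delta_i}$, where $\delta_i\in\cD$. We take for $e_i$ a lift of the generator of $E_{\delta_i}$, divided by $\sqrt{\delta_i}$. Then
\begin{equation}\label{eq:forms}
a_{il}\in\kk\sqrt{\delta_i\delta_l},\qquad r_i\in\kk\sqrt{\delta_i}.
\end{equation}
Set $\omega_{il}:=a_{il}\,dt$ and $\eta_i:=r_i\,dt$.

Represent the $e_i$ by elements of $R[\lambda]\otimes_\kk\kk'$, and write \eqref{eq:tri} as identities in that space, modulo the images of the $\nabla_i$ and of $\lambda^{j+\beta+1}$. Choose a finite set $S\subset K$ which contains:
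\begin{itemize}
\item the branch points of $t:\overline C\to\mathbb P^1$ in $\mathbb A^1$, and the points where $F(t,\cdot)$ is zero;
\item the images in $\mathbb A^1$ of the poles of all the coefficients in these identities, and the exceptional points of Prop.~\ref{prop:Phi} for their terms;
\item two integers between which the support of $\varphi$ lies.
\end{itemize}
Let $C\subset\overline C$ be the preimage of $\mathbb A^1\smallsetminus S$.

Let $(t_-,t_+)$ be a bounded component of $\R\smallsetminus S$. Lift it to $C$ and choose a rational point $t_0$ in it. Elements of $\kk'$ become functions on this interval, so we can extend $\Phi_j$ linearly and set $\psi_i:=\Phi_j(e_i)$. Then
\[
d\psi_i=\sum_{l<i}\psi_l\,\omega_{il},\qquad\varphi\,dt=\sum_i\psi_i\,\eta_i .
\]
Solving this triangular system gives
\begin{equation}\label{eq:sol}
\int_{t_0}^t\varphi\,dt=\sum_{m\geq1}\ \sum_{i_1<\dots<i_m}\psi_{i_1}(t_0)\int_{t_0}^t\omega_{i_2i_1}\cdots\omega_{i_mi_{m-1}}\eta_{i_m}.
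\end{equation}
The lift of $t_0$ is a $K$-point of $C$. By Prop.~\ref{prop:Phi}(a), each $\psi_i(t_0)$ belongs to $\cZ(F_{t_0},\Delta_{t_0})$.

As $t\to t_\pm$, the lifted interval tends to a point of $\overline C(K)$. A local parameter $z$ there tends to $0$ with bounded argument. Both sides of \eqref{eq:sol} are polynomials in $\log z$ with meromorphic coefficients, and the left side has a finite limit. So the expansion has no term $z^n(\log z)^k$ with $n<0$, or with $n=0$ and $k>0$: the dominant such term would be unbounded. The limit is therefore the constant term.

Taking constant terms is linear. Hence $\int_{t_0}^{t_\pm}\varphi\,dt$ is obtained by replacing each iterated integral in \eqref{eq:sol} by its value. Summing over the intervals proves (a), and \eqref{eq:forms} gives (b).\qed

\section{One quadric and linear forms}\label{sect:quadrics}

In \S\ref{sect:coh} we check the hypothesis of Theorem~C(b) for the polynomials of Theorem~B. In \S\ref{sect:deg} we bound the degrees of certain discriminants. Theorem~B is proved in \S\ref{sect:pfB}.

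\subsection{Computation of the composition factors of $H_F$}\label{sect:coh}

\begin{prop}\label{prop:coh}
Let $\ell_0=x_0,\ell_1,\dots,\ell_{r-1}$ and $G$ be nonzero linear forms and a nonzero quadratic form on $\kk^{n+1}$. Set $X:=\mathbb P^n_\kk\smallsetminus\{G\ell_0\cdots\ell_{r-1}=0\}$, and define $\cD$ by \eqref{eq:D}. Then $\mathrm H^n_{\rm dR}(X/\kk)$ is an iterated extension of modules $E_\delta$ with $\delta\in\cD$.
\end{prop}

\begin{proof}
We first work over $\C$. Spread the data out over a cofinite subset $T\subset\C$, which we shrink whenever needed. Call a family $\pi:Y\to T$ \emph{good} if each $R^i\pi_!\C$ is a local system whose composition factors are among the sign characters of the $\sqrt\delta$, for $\delta\in\cD$.

If $Y$ is the disjoint union of an open and a closed subfamily, and two of these three families are good, then so is the third. This follows from the long exact sequence. By the Mayer--Vietoris sequence, a finite union of closed subfamilies is good as soon as all their intersections are good. To prove that $X$ is good, it thus suffices to treat $\mathbb P(W)$ and $\mathbb P(W)\cap\{G=0\}$ for each flat $W$.

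A projective space is good. If $G|_W\neq0$, the quadric in $\mathbb P(W)$ is the union of its vertex, which is a projective space, and of a vector bundle over a smooth quadric. This smooth quadric is defined by the nondegenerate quotient of $G|_W$. If the rank is odd, its cohomology is spanned by the powers of the hyperplane class. If the rank is even, there is one more class, the difference of the two families of maximal linear subspaces. These two families are separated by the square root of the discriminant, so the monodromy acts on that class by the sign character of $\sqrt{\delta(G,W)}$. Hence $X$ is good.

By Poincar\'e duality, the local system $\mathrm H^n(X_t,\C)$ has composition factors of the same kind. The Gauss--Manin connection has regular singularities, and regular connections are equivalent to local systems (\cite{De}, II, \S\S5--7). So $\mathrm H^n_{\rm dR}(X/\kk)\otimes_\kk\C(t)$ is an iterated extension of modules $E_\delta\otimes_\kk\C(t)$.

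It remains to descend to $\kk$. Let $H'$ be a nonzero quotient of $\mathrm H^n_{\rm dR}(X/\kk)$. For some $\delta\in\cD$ there is a nonzero $v\in H'\otimes_\kk\C(t)$ with $\partial_tv=(\delta'/2\delta)v$. In a basis of $H'$, the coordinates of $v$ can have finite poles only at singular points of this system, and these lie in $K$. Hence $v\in H'\otimes_K\C$. Applying a suitable $K$-linear map $\C\to K$ gives a nonzero solution in $H'$. So $H'$ contains $E_\delta$, and we conclude by induction on the dimension.
\end{proof}

\subsection{Degrees of discriminants}\label{sect:deg}

\begin{lem}\label{lem:deg}
Let $G_{-1},G_0,G_1$ be quadratic forms on $K^N$, with $\operatorname{rk}G_{-1}\leq1$ and $\operatorname{rk}G_1\leq\varrho$. Let $W_0\subset\kk^N$ be a subspace defined over $K$, and let $\ell,\ell'$ be linear forms on $K^N$. Each of the following classes has a representative of degree at most $\varrho+2$:

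(a) $\delta(t^{-1}G_{-1}+G_0+tG_1,\ W_0)$;

(b) $\delta(G_0+tG_1,\ W_0\cap\ker(\ell+t\ell'))$.
\end{lem}

\begin{proof}
A symmetric matrix of rank $m$ has a nonzero principal minor of order $m$. That minor is the discriminant of the nondegenerate quotient. Also, a minor of a sum of matrices is a sum of products of minors of the summands.

(a) In a basis of $W_0$ defined over $K$, every minor of the Gram matrix involves only the powers $t^{-1},\dots,t^\varrho$. Multiply it by $t^2$.

(b) If $\ell,\ell'$ are linearly dependent on $W_0$, the subspace is defined over $K$ and (a) applies. Otherwise it has a basis in which one vector has degree $1$ in $t$ and the others are constant. The Gram matrix is then $Y^{\sf T}(G_0+tG_1)Y$, where the minors of $Y$ have degree $\leq1$. The minors of $G_0+tG_1$ have degree $\leq\varrho$. The Cauchy--Binet formula gives the bound.
\end{proof}

\subsection{Proof of Theorem B}\label{sect:pfB}

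\begin{prop}\label{prop:const}
Let $F\in K[x_1,\dots,x_n]$ be a nonzero product of polynomials of degree $\leq1$ and of a power of one polynomial of degree $\leq2$. Then $\cZ(F,\Delta)\subset\cV_1$ for every admissible $\Delta$.
\end{prop}

\begin{proof}
We argue by induction on $n$. If $n=0$, the space $\cZ(F,\Delta)$ is zero or is spanned by the powers of a logarithm of $F\in K^\times$.

Let $n\geq1$ and take $t:=x_1$. The homogeneous forms in the remaining variables are the restrictions to $\ker(x_1-tx_0)$ of forms defined over $K$. So every flat is the intersection of this hyperplane with a subspace defined over $K$. By Lem.~\ref{lem:deg}(b) with $\varrho=0$, the elements of $\cD$ can be taken of degree $\leq2$. Hence $\cV_\cD\subset\cV_1$.

By Prop.~\ref{prop:coh} and Theorem~C(b), we have $\cZ(F,\Delta)\subset\cV_1\cdot\cZ_{\rm fib}$. The induction hypothesis gives $\cZ_{\rm fib}\subset\cV_1$.
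\end{proof}

Now let $F_1,\dots,F_r$ be as in Theorem~B, and let $\kappa\in\Z_{>0}^r$. The affine variety defining $H_{F^\kappa}$ is the variety $X$ of Prop.~\ref{prop:coh}, and the slices of $F^\kappa$ satisfy the hypothesis of Prop.~\ref{prop:const}. Theorem~C(b) therefore gives $\cZ(F^\kappa,\Delta)\subset\cV_\cD\cdot\cV_1$. Theorem~B follows by Lem.~\ref{lem:one}(b).\qed

\section{Planar two-loop integrals}\label{sect:feynman}

The function $I(\nu,D)$ is defined in \S\ref{sect:def}. In \S\ref{sect:change} we give a change of variables which brings it to the form of Theorem~B. The set $\cD$ is described in \S\ref{sect:curve}, and Theorem~A is proved in \S\ref{sect:pfA}. Exchanging the two loops if necessary, we assume $c\leq a$.

\subsection{The parametric representation}\label{sect:def}
Attach parameters $\alpha_0,\alpha_i,\beta_j$ to the propagators with exponents $\nu_0,\nu_i,\nu'_j$. Set $A:=\sum_{i\geq1}\alpha_i$, $B:=\sum_j\beta_j$, and
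\begin{gather*}
Q_1(\alpha):=\sum_{i<i'}(p_i-p_{i'})^2\alpha_i\alpha_{i'},\qquad
Q_2(\beta):=\sum_{j<j'}(q_j-q_{j'})^2\beta_j\beta_{j'},\\
Q_{12}(\alpha,\beta):=\sum_{i,j}(p_i-q_j)^2\alpha_i\beta_j,\qquad
\mu_1(\alpha):=\sum_im_i^2\alpha_i,\qquad\mu_2(\beta):=\sum_jm_j'^2\beta_j,
\end{gather*}
where $i,i'\geq1$. Completing the square in $(k_1,k_2)$ gives the Symanzik polynomials
\begin{align*}
\cU&=(A+\alpha_0)(B+\alpha_0)-\alpha_0^2,\\
\cF&=(B+\alpha_0)Q_1+(A+\alpha_0)Q_2+\alpha_0Q_{12}+\cU\,(\mu_1+\mu_2+m_0^2\alpha_0).
\end{align*}

Let $\Sigma$ be the open simplex on which all the parameters are positive and have sum $1$. On $\Sigma$ we have $\cU>0$ and $\Im\cF\leq0$. On $\Sigma\cap\{\cF\neq0\}$ we use the branch of $\log\cF$ with imaginary part in $[-\pi,0]$. It is continuous, and for real masses it gives the prescription $\cF-i0$. We use real logarithms for positive functions. By Lem.~\ref{lem:cont}, the integral
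\begin{equation}\label{eq:Z}
Z(\nu,\sigma,\rho,\kappa_1,\kappa_2):=\int_\Sigma\alpha_0^{\nu_0-1}\prod_i\alpha_i^{\nu_i-1}\prod_j\beta_j^{\nu'_j-1}\;
\cU^\sigma\cF^\rho\,(A+\alpha_0)^{\kappa_1}(B+\alpha_0)^{\kappa_2}
\end{equation}
is meromorphic in all the exponents. The exponents $\kappa_1,\kappa_2$ are auxiliary.

Write $|\nu|$ for the sum of all the entries of $\nu$. Consider the subspaces
\[
\Pi:=\{|\nu|+2\sigma+3\rho+\kappa_1+\kappa_2=0\},\qquad\Pi_0:=\Pi\cap\{\kappa_1=\kappa_2=0\}.
\]

\begin{lem}\label{lem:nonpolar}
$\Pi_0$ is not contained in the polar locus of $Z$.
\end{lem}

\begin{proof}
Use a smooth partition of unity near $\overline\Sigma$ such that, on the support of each piece, one of the parameters is positive. Let $\nu_*$ be the entry of $\nu$ attached to that parameter. The corresponding power is smooth and entire in $\nu_*$, so it can be included in the function $\chi$ of Lem.~\ref{lem:cont}.

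The poles of this piece then lie on countably many hyperplanes $a_0+\sum_ja_j\lambda_j=0$ with $a_0>0$. Here the $\lambda_j$ are $\sigma,\rho,\kappa_1,\kappa_2$ and the exponents of the other parameters. On $\Pi_0$ all these $\lambda_j$ can be set equal to zero, because the equation of $\Pi$ can be solved for $\nu_*$. So none of these hyperplanes contains $\Pi_0$.
\end{proof}

The analytically regularized Feynman integral (see \cite{Sp,Pa}) is
\begin{equation}\label{eq:I}
I(\nu,D):=\frac{\Gamma(|\nu|-D)}{\Gamma(\nu_0)\prod_i\Gamma(\nu_i)\prod_j\Gamma(\nu'_j)}\;
Z\big(\nu,\ |\nu|-\tfrac{3D}2,\ D-|\nu|,\ 0,\ 0\big).
\end{equation}
The argument of $Z$ runs over $\Pi_0$, so this is a meromorphic function by Lem.~\ref{lem:nonpolar}. By Lem.~\ref{lem:cont}(c), it continues the usual parametric integral from any open set on which that integral converges.

\subsection{A change of variables}\label{sect:change}
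Take variables $u=(u_1,\dots,u_a)$ and $v=(v_1,\dots,v_c)$. Set $V:=\sum_jv_j$, $L:=\sum_iu_i+V$, and
\begin{align}
P(u,v)&:=Q_1(u)+Q_2(v)+Q_{12}(u,v)+L\,(\mu_1(u)+\mu_2(v)),\notag\\
G(u,v)&:=sP(u,v)+s^2P(0,v)+m_0^2\,L\,(L+sV).\label{eq:G}
\end{align}
Thus $P$ is the Symanzik polynomial of the one-loop graph obtained by deleting the middle propagator, and $G$ is a quadratic form over $K(s)$. Let $\Sigma'$ be the simplex $\{u_i>0,\ v_j>0,\ L=1\}$.

\begin{lem}\label{lem:change}
The formulas
\[
\alpha_0=1,\qquad\alpha_i=\frac{s\,u_i}{1+sV},\qquad\beta_j=s\,v_j
\]
define a diffeomorphism from $(0,\infty)\times\Sigma'$ to the positive orthant of the chart $\alpha_0=1$. Its Jacobian is $s^{a+c-1}(1+sV)^{-a}$, and
\[
\cU=s,\qquad B+1=1+sV,\qquad A+1=\frac{1+s}{1+sV},\qquad\cF=\frac{s\,G}{1+sV}.
\]
\end{lem}

\begin{proof}
First set $\xi_i:=(1+B)\alpha_i$. This is a triangular change of coordinates on the orthant, with $d\alpha\,d\beta=(1+B)^{-a}d\xi\,d\beta$. We have $\cU=A(1+B)+B=\sum_i\xi_i+\sum_j\beta_j$, and $(1+A)(1+B)=1+\cU$. Therefore
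\[
(1+B)\cF=Q_1(\xi)+(1+\cU)Q_2(\beta)+Q_{12}(\xi,\beta)+\cU\big(\mu_1(\xi)+(1+B)(\mu_2(\beta)+m_0^2)\big).
\]
Now put $(\xi,\beta)=s\cdot(u,v)$ with $(u,v)\in\Sigma'$. Then $\cU=s$ and $B=sV$. Since $P(0,v)=Q_2(v)+V\mu_2(v)$, the right side becomes $sG$.
\end{proof}

To obtain a bounded region, set $s=t/(1-t)$ with $0<t<1$. On $\Sigma'$, set
\[
\Lambda:=1-t+tV,\qquad\widehat G:=(1-t)^2G .
\]
These are polynomials in $(t,u,v)$, of degrees $\leq1$ and $\leq2$ in $(u,v)$. The set $\Delta:=((0,1)\times\Sigma')\cap\{\widehat G\neq0\}$ is admissible for $u_i,v_j,t,1-t,\Lambda,\widehat G$, the argument of $\widehat G$ being taken in $[-\pi,0]$. Write $n_1:=\sum_{i\geq1}\nu_i$ and $n_2:=\sum_j\nu'_j$.

\begin{prop}\label{prop:change}
As meromorphic functions on $\Pi$,
\begin{equation}\label{eq:new}
Z=\int_\Delta\prod_iu_i^{\nu_i-1}\prod_jv_j^{\nu'_j-1}\;t^{\lambda_1}(1-t)^{\lambda_2}\Lambda^{\lambda_3}\widehat G^{\,\rho},
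\end{equation}
where
\[
\lambda_1=n_1+n_2+\sigma+\rho-1,\qquad
\lambda_2=-n_2-\sigma-2\rho-\kappa_2-1,\qquad
\lambda_3=\kappa_2-\kappa_1-n_1-\rho .
\]
\end{prop}

\begin{proof}
On $\Pi$, the integrand of \eqref{eq:Z} defines a form on projective space, so it may be integrated in the chart $\alpha_0=1$. By Lem.~\ref{lem:change}, it becomes
\[
\prod_iu_i^{\nu_i-1}\prod_jv_j^{\nu'_j-1}\;s^{\lambda_1}(1+s)^{\kappa_1}(1+sV)^{\lambda_3}G^\rho\,ds
\]
times the measure of $\Sigma'$. Substituting $s=t/(1-t)$ gives the integrand of \eqref{eq:new}.

The exponents in \eqref{eq:new} form a system of affine coordinates on $\Pi$. Indeed, given the $\nu_i,\nu_j'$ and $\rho$, one solves in turn for $\sigma,\kappa_2,\kappa_1,\nu_0$. So there is a nonempty open subset of $\Pi$ on which all these exponents have positive real part. There \eqref{eq:new} converges absolutely, and hence so does \eqref{eq:Z}. By Lem.~\ref{lem:nonpolar}, $Z$ is holomorphic at a general point of this subset. The two sides agree there by Lem.~\ref{lem:cont}(c), and so they agree on $\Pi$.
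\end{proof}

\subsection{The curve attached to the graph}\label{sect:curve}

\begin{defn}\label{def:D}
The set $\cD$ of Theorem~A consists of $1$ and of the polynomials $\delta(G,W)\in K[s]$. Here $G$ is given by \eqref{eq:G}, and $W$ runs over the common kernels of subsets of the linear forms $u_i,\ v_j,\ L,\ L+sV$.
\end{defn}

Since $K(s)=K(t)$, this is the set \eqref{eq:D} for the integral \eqref{eq:new}, with $x_0=L$. The space $\cV_\cD$ is unchanged by the passage from $t$ to $s$.

\begin{lem}\label{lem:genus}
The elements of $\cD$ can be chosen of degree at most $\min(c,d+2)+2=g+1$. Consequently $\cV_\cD\subset\cV_g$.
\end{lem}

\begin{proof}
The form $P(0,v)$ involves $c$ variables, and
\[
P(0,v)=-\Big(\sum_jv_jq_j\Big)^2+V\sum_jv_j\,(q_j^2+m_j'^2).
\]
The first term has rank $\leq d$ and the second has rank $\leq2$. So $P(0,v)$ has rank at most $\varrho:=\min(c,d+2)$.

If $L+sV$ is not among the forms defining $W$, then $W$ is defined over $K$. In this case apply Lem.~\ref{lem:deg}(a) to
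\[
s^{-1}G=s^{-1}m_0^2L^2+(P+m_0^2LV)+sP(0,v).
\]
Otherwise $s^{-1}G$ agrees on $W$ with $P+sP(0,v)$, and Lem.~\ref{lem:deg}(b) applies.

A product of two elements of $\cD$ thus has degree at most $2g+2$, and it defines a curve of genus at most $g$.
\end{proof}

\subsection{Proof of Theorem A}\label{sect:pfA}
By Theorem~B, the right side of \eqref{eq:new} is of class $\cV_\cD\cdot\cV_1$ at every integer value of its exponents. In \eqref{eq:I}, these exponents are rational affine functions of $(\nu,D)$. They are integers at $(\nu^0,D_0)$, because $D_0$ is even. By Prop.~\ref{prop:change} and Lems.~\ref{lem:nonpolar} and \ref{lem:restrict}, the factor $Z$ in \eqref{eq:I} is of class $\cV_\cD\cdot\cV_1$ at $(\nu^0,D_0)$.

For $m\in\Z$, the function $\Gamma(m+y)$ is a product of factors $(y+i)^{\pm1}$, with $i\in\Z$, and of
\[
\Gamma(1+y)=\exp\Big(-\gamma_Ey+\sum_{j\geq2}\frac{\zeta(j)}j(-y)^j\Big).
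\]
So the quotient of Gamma functions in \eqref{eq:I} is $e^{\gamma_E(D-D_0)}$ times a function of class $\cV_0$. As $\cV_1$ is an algebra containing $\cV_0$, this proves (a).

Statement (b) follows from (a) and Lem.~\ref{lem:restrict}. The inclusion $\cV_\cD\cdot\cV_1\subset\cV_g$ follows from Lem.~\ref{lem:genus} and from $g\geq1$.\qed

\part{Complements}

\section{Families, odd dimensions and earlier work}

In \S\ref{sect:family} we let the kinematics vary. Odd dimensions and the sunrise graph are treated in \S\S\ref{sect:odd} and \ref{sect:sunrise}. In \S\ref{sect:rel} we indicate the origin of the ideas used above and the limits of the result.

\subsection{Dependence on the kinematics}\label{sect:family}
Choose coordinates in which the quadratic form on momenta has rational coefficients. Let $\mathcal K$ be an irreducible affine variety over $\Q$. Suppose that the coordinates of the $p_i,q_j$, and the real and imaginary parts of the squared masses, are regular functions on $\mathcal K$. This allows for on-shell conditions and for equalities between masses.

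Let $w\in\mathcal K(\R)$ lie on no proper subvariety defined over $\Q$, and take for $K$ the algebraic closure of $\Q(w)$ in $\C$. By the implicit function theorem, each $\theta\in K$ is the value at $w$ of a holomorphic germ $\theta(\cdot)$ which is algebraic over $\Q(\mathcal K)$. This germ is unique, because a nonzero algebraic germ cannot vanish at $w$. The map $\theta\mapsto\theta(\cdot)$ is a field embedding. By uniqueness, $\overline{\theta(w')}=\bar\theta(w')$ for real $w'$ near $w$.

\begin{prop}\label{prop:family}
Suppose that the hypotheses of Theorem~A(b) hold on a neighbourhood of $w$ in $\mathcal K(\R)$, and fix $k$. The expression for $c_k$ given by the proof at $w$ remains valid on a neighbourhood of $w$, if each element of $K$ is replaced by its germ and the paths are deformed continuously.
\end{prop}

\begin{proof}
For fixed $k$, the proof uses finitely many elements of $K$, and it uses them in three ways.

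First, it uses polynomial identities and inequations among them. These are the functional equations of Thm.~\ref{thm:BS}, the relations \eqref{eq:tri} written in $R[\lambda]\otimes_\kk\kk'$, and the equations of the curves and of the points of the sets $S$. They all persist near $w$. Prop.~\ref{prop:coh} serves only to produce the relations \eqref{eq:tri}, so it need not be applied again. The rational linear operations of Lems.~\ref{lem:restrict} and \ref{lem:one} depend only on the polynomials $b$ and on the subspaces to which one restricts. They are therefore unchanged.

Second, it uses the real points of the sets $S$ and their position relative to the rational base points. Real points stay real, by the identity $\overline{\theta(w')}=\bar\theta(w')$. Non-real points stay non-real, and the order is preserved, by continuity.

Third, the induction of Prop.~\ref{prop:const} ends at finitely many rational points where the integrand's polynomial factors are nonzero. Whether such a point lies in $\Delta$ is independent of $w'$ near $w$. The logarithms at that point vary continuously with $w'$, since their arguments are either $0$ or taken in $[-\pi,0]$.

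Thus each equality \eqref{eq:sol}, and each step combining these equalities, holds at $w'$ with the continued data.
\end{proof}

\subsection{Odd dimensions}\label{sect:odd}
Theorem~A also holds for odd $D_0$, with $\cD$ replaced by $\{\delta(r^2)\mid\delta\in\cD\}\subset K[r]$ and $\cV_g$ replaced by $\cV_{2g+1}$.

Indeed, at $(\nu^0,D_0)$ the only non-integral exponents in \eqref{eq:new} are $\lambda_1$ and $\lambda_2$. They are half-integers with integral sum. Substitute $t=\tau^2/(\tau^2+(1-\tau)^2)$, so that $s=r^2$ with $r=\tau/(1-\tau)$. The integrand is again of the type of Theorem~B, with the additional factor $\tau^2+(1-\tau)^2$, and all its exponents are now integers at $(\nu^0,D_0)$. The argument of \S\ref{sect:pfA} then applies.

\subsection{The sunrise graph}\label{sect:sunrise}
Take $a=c=1$ and generic kinematics. Write $p^2:=(p_1-q_1)^2$ and $m_2:=m_1'$. Then
\[
G=(m_0^2+sm_1^2)\,u^2+\big(2m_0^2+s(p^2+m_0^2+m_1^2+m_2^2)\big)\,uv+(1+s)(m_0^2+sm_2^2)\,v^2 .
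\]
The only flat on which $G$ has even positive rank is the whole plane. So $\cD=\{1,\delta\}$, where
\[
\delta=\big(2m_0^2+s(p^2+m_0^2+m_1^2+m_2^2)\big)^2-4(1+s)(m_0^2+sm_1^2)(m_0^2+sm_2^2),
\]
and $\overline C_\cD$ is an elliptic curve. When all the masses equal $1$, the cubic $\delta$ has a multiple root exactly for $p^2\in\{0,-1,-9\}$. These are the familiar singular points of the sunrise integral.

\subsection{Relation with earlier work}\label{sect:rel}
The idea of fibring a planar two-loop graph hypersurface in quadrics over a line comes from \cite{Bl,DHPV}. In the coordinates of Lem.~\ref{lem:change}, the polynomial $\cU$ and the boundary of the domain are also linear on the fibres, which is what an all-order statement requires. The double box was written as a one-fold integral of a one-loop function in \cite{PSV}. In \cite{HM}, the last integration of a linearly reducible problem is performed on an elliptic curve.

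Bernstein's equation was applied to the period nature of Laurent coefficients in \cite{BB}. Triangular differential systems attached to one quadric go back to Schl\"afli and to Aomoto \cite{Ao}. The functions \eqref{eq:sol} belong to the algebra $A_C$ of \cite{EZ}. That paper characterizes $A_C$ over $\C$; the additional point in Theorem~C is the control of the field of definition and of the constants of integration.

\begin{rem}
We do not claim that the bound $g$ is optimal, nor that every factor of the Jacobian of $\overline C_\cD$ is needed. The factors in $\cV_1$ are integrals of one-loop type, and we have not shown that they reduce to multiple polylogarithms. Theorem~A says nothing about non-planar graphs, for which the substitution of \S\ref{sect:change} does not produce a quadric over a curve.
\end{rem}

\end{document}
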